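# Wide generation and local brick-finiteness in length categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sentieri proved that a length category with finitely many simple objects is brick-finite if and only if all its torsion classes are widely generated and all its torsion-free classes are widely cogenerated. We remove the hypothesis on the number of simple objects. In any length category, the two conditions hold together if and only if each simple object is a composition factor of only finitely many bricks. This answers a question of Sentieri. In finite rank we also determine what each condition means on its own: wide generation of all torsion classes is equivalent to the ascending chain condition, and it already follows if every non-zero numerical torsion class has a lower cover. Finally, we use a square-free word to construct a brick-infinite category of rank two that satisfies exactly one of the two conditions.

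## 1. Introduction

Throughout, $\mathcal A$ is an essentially small abelian category in which every object has finite length. Its *rank* is the number of its simple objects. A *brick* is an object whose endomorphism ring is a division ring, and a *semibrick* is a set of pairwise Hom-orthogonal bricks. Objects are counted up to isomorphism.

Write $\mathsf T(\mathcal C)$ for the smallest torsion class containing $\mathcal C$. A torsion class is *finitely generated* if it equals $\mathsf T(M)$ for an object $M$. It is *widely generated* if it equals $\mathsf T(\mathcal W)$ for a wide subcategory $\mathcal W$, that is, one closed under kernels, cokernels and extensions. A *lower cover* of a torsion class is a maximal proper torsion subclass; upper covers are defined correspondingly. Following [S], we call $\mathcal A$

* *WD* (widely determined) if every torsion class is widely generated;
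* *WCD* (widely co-determined) if $\mathcal A^{\mathrm{op}}$ is WD;
* *brick-finite* if it has finitely many bricks;
* *locally brick-finite* if each simple object is a composition factor of only finitely many bricks.

### Previous results

Brick-finiteness is equivalent to the finiteness of the set of torsion classes. This is due to Demonet, Iyama and Jasso [DIJ] for algebras and to Enomoto [E, Theorem 5.5] for length categories. It is also equivalent to all torsion classes being finitely generated and all torsion-free classes being finitely cogenerated (Ringel [R2]; see the introduction of [S]). In finite rank, Broomhead, Pauksztello, Ploog and Woolf [BPPW] showed that it is equivalent to all tilted hearts being length categories.

To our knowledge, the strongest previous criterion of this kind for length categories is the following.

**Theorem** (Sentieri [S, Theorems 1.1 and 1.2]). *If $\mathcal A$ has finite rank, then $\mathcal A$ is brick-finite if and only if it is WD and WCD, if and only if its bricks have bounded length.*

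In arbitrary rank, Sentieri showed that locally brick-finite categories are WD and WCD, and asked whether the converse holds [S, §6].

For modules over an artin algebra, either of WD and WCD alone implies brick-finiteness (Angeleri Hügel and Sentieri [AS, Proposition 5.4]). The example in [S, §6] that separates the two conditions has infinite rank.

### New results

An *epi-ray* is an infinite sequence of non-invertible epimorphisms
$$\cdots\to X_3\to X_2\to X_1$$
between bricks, such that every non-zero morphism $X_m\to X_n$ is an epimorphism. A *mono-ray* is an epi-ray of $\mathcal A^{\mathrm{op}}$.

**Theorem A.** *For a length category $\mathcal A$ of arbitrary rank, the following are equivalent.*

1. *$\mathcal A$ is locally brick-finite.*
2. *For each simple object $S$, the bricks having $S$ as a composition factor have bounded length.*
3. *$\mathcal A$ has no epi-ray and no mono-ray.*
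4. *$\mathcal A$ is WD and WCD.*
5. *Every torsion class other than $0$ has a lower cover, and every torsion class other than $\mathcal A$ has an upper cover.*

The main implication is (4)⇒(1), which answers Sentieri's question. In finite rank, local brick-finiteness is the same as brick-finiteness, so Theorem A contains Sentieri's theorem.

The second result is a one-sided strengthening in finite rank. A *functional* is a homomorphism $\theta\colon K_0(\mathcal A)\to\mathbb R$. It defines the *numerical torsion class*
$$\mathbf t_\theta=\{M : \theta(Q)>0\text{ for every non-zero quotient }Q\text{ of }M\}.$$

**Theorem B.** *For a length category $\mathcal A$ of finite rank $N$, the following are equivalent.*

* (a) *Every non-zero numerical torsion class has a lower cover.*
* (b) *$\mathcal A$ is WD.*
* (c) *Every torsion class is finitely generated; equivalently, torsion classes satisfy the ascending chain condition.*

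*If these conditions hold, the members of any semibrick have linearly independent classes in $K_0(\mathcal A)$, so there are at most $N$ of them. Moreover, $\mathcal A$ is brick-finite if and only if both $\mathcal A$ and $\mathcal A^{\mathrm{op}}$ satisfy* (a).

Thus the hypothesis of Sentieri's theorem need only be tested on numerical classes, and for each of them one lower cover suffices. For finite-dimensional algebras, related conditions on the classes $\mathbf t_\theta$ are studied by Asai [A].

The third result shows that both halves of the hypothesis are needed, even in rank two.

**Theorem C.** *Over any field there is a quiver with two vertices, four arrows and monomial relations whose category of finite-dimensional nilpotent representations is brick-infinite and WCD, but not WD. Its opposite category is brick-infinite and WD, but not WCD.*

We prove Theorem B in §3, Theorem A in §4 and Theorem C in §5. The proofs do not use the results of [S]. The main tool is the multiplicity of a simple object in a tilted heart that is not assumed to have finite length.

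## 2. Hearts, labels and rays

Unless another category is indicated, subobjects, quotients and kernels are taken in $\mathcal A$. The symbol $\perp$ refers to the vanishing of Hom, and $\ell$ denotes length.

Since $\mathsf T(\mathcal C)^\perp=\mathcal C^\perp$, we have the following test for a subclass $\mathcal C$ of a torsion class $\mathbf t$.

**(G)** $\mathbf t=\mathsf T(\mathcal C)$ if and only if every non-zero object of $\mathbf t$ receives a non-zero morphism from an object of $\mathcal C$.

We also use Ringel's theorem [R1, §1.2]: in any abelian category, the objects with a finite filtration by members of a given semibrick form a wide subcategory. Conversely, the simple objects of a wide subcategory of $\mathcal A$ form a semibrick. So a torsion class is widely generated exactly when it is generated by a semibrick.

### Hearts

For a torsion pair $(\mathbf t,\mathbf f)$, put
$$\mathcal H=\mathcal H(\mathbf t)=\{E\in D^b(\mathcal A): H^0E\in\mathbf t,\ H^{-1}E\in\mathbf f,\ H^iE=0\text{ otherwise}\}.$$
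By [HRS, Chapter I], this is the heart of a bounded t-structure, and $(\mathbf f[1],\mathbf t)$ is a torsion pair in $\mathcal H$. Hence $K_0(\mathcal H)=K_0(\mathcal A)$, and the short exact sequences of $\mathcal H$ are the triangles with all three terms in $\mathcal H$. The following consequences will be used repeatedly.

**(H1)** $\mathbf t$ is closed under $\mathcal H$-subobjects. A sequence with three terms in $\mathbf t$ is short exact in $\mathcal A$ if and only if it is short exact in $\mathcal H$.

**(H2)** A morphism $g$ between objects of $\mathbf t$ is an $\mathcal H$-monomorphism if and only if $\ker g\in\mathbf f$. It is an $\mathcal H$-epimorphism if and only if it is an epimorphism in $\mathcal A$ with $\ker g\in\mathbf t$.

The two conditions in (H2) say that the cone of $g$ lies in $\mathcal H$, respectively in $\mathcal H[1]$.

Let $X$ be a simple object of $\mathcal H$. For $E\in\mathcal H$, let $\mu_X(E)\in\mathbb N\cup\{\infty\}$ be the supremum, over all finite filtrations of $E$ in $\mathcal H$, of the number of factors isomorphic to $X$.

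The function $\mu_X$ is additive on short exact sequences. Indeed, filtrations of the two end terms can be concatenated. Conversely, a filtration of the middle term induces filtrations of the end terms, and each simple factor passes to exactly one of them. In particular, the objects with $\mu_X=0$ form a Serre subcategory of $\mathcal H$, and they have no non-zero morphisms to or from $X$.

### Labels

A *label* of $\mathbf t$ is an object of $\mathbf t$ that is simple in $\mathcal H(\mathbf t)$. The labels of $\mathbf t$ form a semibrick. By (H1) and (H2), a non-zero $X\in\mathbf t$ is a label if and only if every non-zero morphism $T\to X$ with $T\in\mathbf t$ is an epimorphism with kernel in $\mathbf t$.

These are the torsion, almost torsion-free objects of [AHL], called lower labels in [S]. The next lemma is known [BCZ, DIRRT, AP, R2]; we include a short proof.

**Lemma 2.1.**

1. *If $X$ is a brick and $\mathcal C\subseteq{}^\perp X$, then $X$ is a label of $\mathsf T(\mathcal C\cup\{X\})$.*
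2. *If $\mathcal B$ is a semibrick, the labels of $\mathsf T(\mathcal B)$ are exactly the members of $\mathcal B$.*
3. *The lower covers of $\mathbf t$ are exactly the classes $\mathbf t\cap{}^\perp X$ with $X$ a label of $\mathbf t$.*
4. *If $\mathbf t$ is finitely generated, every torsion class $\mathbf s\subsetneq\mathbf t$ lies in a lower cover of $\mathbf t$.*

*Proof.* (1) Let $g\colon T\to X$ be non-zero, with $T$ in the given torsion class. Choose a non-zero $h\colon C\to T$ with $C\in\mathcal C\cup\{X\}$. If $gh\ne0$, then $C=X$ and $g$ is a split epimorphism, so its kernel is torsion. If $gh=0$, induction on length shows that $T/\operatorname{im}h\to X$ is an epimorphism with torsion kernel. The same then holds for $g$.

(2) The members of $\mathcal B$ are labels by (1). Any label receives a non-zero morphism from one of them by (G), and so is isomorphic to it.

(3) Let $X$ be a label, and let $\mathbf s$ be a torsion class with $\mathbf t\cap{}^\perp X\subsetneq\mathbf s\subseteq\mathbf t$. Some object of $\mathbf s$ maps onto $X$, so $X\in\mathbf s$. Every object of $\mathbf t$ either lies in ${}^\perp X$ or is an extension of $X$ by a shorter object of $\mathbf t$. By induction on length, $\mathbf s=\mathbf t$.

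Conversely, let $\mathbf s$ be a lower cover of $\mathbf t$. Choose a non-zero $X\in\mathbf t\cap\mathbf s^\perp$ of minimal length. The image of an endomorphism of $X$ lies in $\mathbf t\cap\mathbf s^\perp$, so $X$ is a brick. Maximality of $\mathbf s$ gives $\mathbf s=\mathbf t\cap{}^\perp X$ and $\mathbf t=\mathsf T(\mathbf s\cup\{X\})$. Now apply (1).

(4) Write $\mathbf t=\mathsf T(M)$. Apply Zorn's lemma to the torsion classes between $\mathbf s$ and $\mathbf t$ that do not contain $M$. ∎

**Lemma 2.2.** *The following are equivalent:*

* (i) *$\mathcal A$ is WD;*
* (ii) *every non-zero torsion class has a lower cover;*
* (iii) *$\mathcal A$ has no epi-ray.*

*In particular, WD and WCD pass to wide subcategories.*

*Proof.* (i)⇒(ii) follows from Lemma 2.1(2) and (3).

(ii)⇒(iii). Let $(X_n)$ be an epi-ray and put $\mathbf t=\mathsf T(X_1,X_2,\dots)$. Suppose that $\mathbf t$ has a label $X$. By (G) there is a non-zero morphism $X_n\to X$ for some $n$. The composite $X_{n+1}\to X_n\to X$ is non-zero and not a monomorphism. Its kernel $K$ is therefore a non-zero proper subobject of $X_{n+1}$, and $K\in\mathbf t$ because $X$ is a label. By (G), some $X_m$ has a non-zero morphism to $K$. This gives a non-zero morphism $X_m\to X_{n+1}$ that is not an epimorphism, a contradiction. So $\mathbf t$ has no lower cover.

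(iii)⇒(i). This is essentially Enomoto's criterion [E, Proposition 5.2]. Let $\mathbf t$ be a torsion class. Call a non-zero object of $\mathbf t$ *minimal* if it has no non-zero proper subobject in $\mathbf t$. A non-zero morphism from an object of $\mathbf t$ to a minimal object is an epimorphism. In particular, minimal objects are bricks.

Let $0\neq T\in\mathbf t$, and choose a minimal object $X_1\subseteq T$. If $X_n$ is not a label, it has a non-zero proper $\mathcal H$-subobject. That subobject lies in $\mathbf t$, so it contains a minimal object $X_{n+1}$. The morphism $X_{n+1}\to X_n$ is a non-invertible $\mathcal H$-monomorphism, and it is an epimorphism in $\mathcal A$.

By (iii), this process stops. Hence $T$ has an $\mathcal H$-subobject that is a label. By (G), $\mathbf t$ is generated by its semibrick of labels. ∎

## 3. Finite rank: proof of Theorem B

In this section $\mathcal A$ has finite rank $N$. For a functional $\theta$, put
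$$\overline{\mathbf t}_\theta=\{M:\theta\ge0\text{ on all quotients of }M\},\qquad
\overline{\mathbf f}_\theta=\{M:\theta\le0\text{ on all subobjects of }M\}.$$
Then $(\mathbf t_\theta,\overline{\mathbf f}_\theta)$ is a torsion pair, and $\overline{\mathbf t}_\theta$ is a torsion class whose torsion-free class consists of the objects on whose non-zero subobjects $\theta$ is negative. The category $\mathcal W_\theta=\overline{\mathbf t}_\theta\cap\overline{\mathbf f}_\theta$ of semistable objects is wide, and $\theta$ vanishes on it. See [K] and [BKT, §3.1].

Let $(\mathbf t,\mathbf f)$ be a torsion pair. We call $\theta$ *compatible* with $\mathbf t$ if $\theta\ge0$ on $\mathcal H(\mathbf t)$; these functionals form the heart cone of [BPPW]. Equivalently, $\theta\ge0$ on $\mathbf t$ and $\theta\le0$ on $\mathbf f$. This is also equivalent to $\mathbf t_\theta\subseteq\mathbf t\subseteq\overline{\mathbf t}_\theta$.

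**Lemma 3.1.** *Let $\theta$ be compatible with $\mathbf t$.*

1. *An object of $\mathbf t$ or of $\mathbf f$ on which $\theta$ vanishes lies in $\mathcal W_\theta$.*
2. *$(\mathbf t\cap\mathcal W_\theta,\mathbf f\cap\mathcal W_\theta)$ is a torsion pair in $\mathcal W_\theta$.*
3. *Let $X$ be a label of $\mathbf t$ with $\theta(X)>0$. Then $\mu_X$ is finite on $\mathcal H(\mathbf t)$, and so defines a functional. The functional $\theta-\theta(X)\mu_X$ is compatible with $\mathbf t$ and vanishes on $X$.*

*Proof.* (1) follows from additivity of $\theta$, since $\mathbf t\subseteq\overline{\mathbf t}_\theta$ and $\mathbf f\subseteq\overline{\mathbf f}_\theta$.

(2) The $\mathbf t$-torsion subobject $T$ of an object $W\in\mathcal W_\theta$ satisfies $0\le\theta(T)\le0$. By (1), both $T$ and $W/T$ lie in $\mathcal W_\theta$.

(3) If a filtration of $E\in\mathcal H(\mathbf t)$ has $m$ factors isomorphic to $X$, then $\theta(E)\ge m\,\theta(X)$. Also $\mu_X(X)=1$. ∎

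**Lemma 3.2.** *If $\mathcal A$ satisfies condition* (a) *of Theorem B, then every $\mathbf t_\theta$ is finitely generated.*

*Proof.* We use induction on the codimension of the span of $\mathcal W_\theta$ in $K_0(\mathcal A)\otimes\mathbb R$. If $\mathbf t_\theta=0$ there is nothing to prove. This includes the case of codimension zero, where $\theta=0$.

Otherwise, let $X$ be a label of $\mathbf t_\theta$. Then $\theta(X)>0$. Put
$$\mathcal H=\mathcal H(\mathbf t_\theta),\qquad \theta'=\theta-\theta(X)\mu_X.$$
By Lemma 3.1(3), we have $0\le\theta'\le\theta$ on $\mathcal H$. Since $\mathcal W_\theta[1]\subseteq\mathcal H$, the functional $\theta'$ vanishes on $\mathcal W_\theta$, as well as on $X$. By Lemma 3.1(1), $\mathcal W_{\theta'}$ contains both $\mathcal W_\theta$ and $X$. The class of $X$ is outside the span of $\mathcal W_\theta$, because $\theta(X)\neq0$. By induction, $\mathbf t_{\theta'}=\mathsf T(M)$ for some $M$. Compatibility gives $M\in\mathbf t_\theta$.

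We show that $\mathbf t_\theta=\mathsf T(M\oplus X)$ using (G). Let $0\ne T\in\mathbf t_\theta$ satisfy $\operatorname{Hom}(M,T)=0$. Then $T\in\overline{\mathbf f}_{\theta'}$, so $\theta'(T)=0$. Every non-zero $\mathcal H$-subobject $T'$ of $T$ therefore has $\theta'(T')=0$. It also has $\theta(T')>0$, by (H1). Hence $\mu_X(T')>0$.

Choose a filtration of $T$ in $\mathcal H$ with $\mu_X(T)\geq 1$ factors isomorphic to $X$. By additivity, the term below the lowest such factor has $\mu_X=0$, so it is zero. Thus $X$ is an $\mathcal H$-subobject of $T$, and $\operatorname{Hom}(X,T)\ne0$. ∎

The next lemma makes induction on the rank possible. The perturbation at the start of its proof is taken from Asai [A, §3].

**Lemma 3.3.** *Suppose that $\mathcal A$ satisfies* (a), *and let $\theta\ne0$. Then $K_0(\mathcal W_\theta)\to K_0(\mathcal A)$ is injective, $\mathcal W_\theta$ has rank less than $N$, and $\mathcal W_\theta$ satisfies* (a).

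*Proof.* Write $\mathcal W=\mathcal W_\theta$ and $\mathcal H=\mathcal H(\mathbf t_\theta)$. By Lemma 3.2, $\mathbf t_\theta$ has a generator. Its quotients have only finitely many classes in $K_0(\mathcal A)$. Hence, for every functional $\eta$,
$$\mathbf t_\theta\subseteq\mathbf t_{\theta+\varepsilon\eta}\quad\text{for all sufficiently small }\varepsilon>0.\tag{3.1}$$
Taking $\eta=-2\ell$, we find $\varepsilon>0$ with $\theta\ge2\varepsilon\ell$ on $\mathbf t_\theta$. Since $\theta\le0$ on $\overline{\mathbf f}_\theta$, it follows that
$$(\theta-\varepsilon\ell)(E)\ge\varepsilon\bigl(\ell(H^0E)+\ell(H^{-1}E)\bigr)\qquad(E\in\mathcal H).$$
Therefore $\mathcal H$ is a length category.

The objects of $\mathcal H$ on which $\theta$ vanishes form a Serre subcategory, and this subcategory is $\mathcal W[1]$. So the shifts of the simple objects of $\mathcal W$ are simple in $\mathcal H$. Their classes are linearly independent and lie in $\ker\theta$. This proves the first two assertions.

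Now let $\eta$ be a functional on $K_0(\mathcal W)$, and let $\mathbf s$ be its numerical torsion class in $\mathcal W$. Extend $\eta$ to $K_0(\mathcal A)$, and put $\zeta=\theta+\varepsilon\eta$ with $\varepsilon$ as in (3.1). We claim that
$$\mathbf s=\mathbf t_\zeta\cap\mathcal W.$$
The inclusion $\supseteq$ holds because $\zeta=\varepsilon\eta$ on $\mathcal W$. For the converse, let $Q$ be a non-zero quotient in $\mathcal A$ of an object of $\mathbf s$. Let $Q'$ be its $\mathbf t_\theta$-torsion subobject. Then $Q'\in\mathbf t_\zeta$. The quotient $Q/Q'$ lies in $\mathcal W$, and hence in $\mathbf s$. Thus $\zeta(Q)>0$, which proves the claim.

By Lemma 3.2, write $\mathbf t_\zeta=\mathsf T(M)$. Let $F$ be the quotient of $M$ by its $\mathbf t_\theta$-torsion subobject. Since $\mathcal H$ is a length category, $F[1]$ has a largest $\mathcal H$-quotient $W[1]$ in the Serre subcategory $\mathcal W[1]$. Let $q\colon F\to W$ be the corresponding morphism.

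The cone of $q$ is the $\mathcal H$-kernel of $q[1]$, so $\operatorname{coker}q\in\mathbf t_\theta\subseteq\mathbf t_\zeta$. The image of $q$ is a quotient of $M$. Hence $W\in\mathbf t_\zeta\cap\mathcal W=\mathbf s$.

Every morphism from $M$ to an object of $\mathcal W$ factors through $F$, and then through $W$. So every non-zero object of $\mathbf s$ receives a non-zero morphism from $W$. By (G), $W$ generates $\mathbf s$ in $\mathcal W$. If $\mathbf s\neq0$, it has a lower cover by Lemma 2.1(4). ∎

**Proposition 3.4.** *Suppose that $\mathcal A$ satisfies* (a). *Then:*

1. *if $N\ge1$, every torsion class has a non-zero compatible functional;*
2. *every torsion class is finitely generated;*
3. *every semibrick is linearly independent in $K_0(\mathcal A)$.*

*Proof.* We use induction on $N$. If $N\le1$, the only torsion classes are $0$ and $\mathcal A$, and every brick is simple. The assertions follow, using $-\ell$ and $\ell$ for (1).

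Let $N\ge2$. By Lemma 3.3, the proposition holds for $\mathcal W_\theta$ whenever $\theta\ne0$. Call a torsion class *good* if it has a non-zero compatible functional.

*Step 1: good classes are finitely generated.* Let $\theta\ne0$ be compatible with $\mathbf u$. Let $M$ generate $\mathbf t_\theta$, and let $W$ generate $\mathbf u\cap\mathcal W_\theta$ in $\mathcal W_\theta$. A non-zero $U\in\mathbf u$ with $\operatorname{Hom}(M,U)=0$ lies in $\mathbf u\cap\overline{\mathbf f}_\theta\subseteq\mathcal W_\theta$. Hence $\operatorname{Hom}(W,U)\ne0$. By (G), $\mathbf u=\mathsf T(M\oplus W)$.

*Step 2: lower covers of good classes are good.* Let $\theta\ne0$ be compatible with $\mathbf u$, and let $X$ be a label of $\mathbf u$. It suffices to find a functional $\eta\ne0$ that is compatible with $\mathbf u$ and vanishes on $X$. For then $X\in\mathcal W_\eta$, and so
$$\mathbf t_\eta\subseteq\mathbf u\cap{}^\perp X\subseteq\overline{\mathbf t}_\eta.$$

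If $\theta(X)=0$, take $\eta=\theta$. If $\theta(X)>0$, take $\eta=\theta-\theta(X)\mu_X$, provided this is non-zero.

It remains to treat the case $\theta=\theta(X)\mu_X$. Every $E\in\mathcal H(\mathbf u)$ has a finite filtration in which each factor is either $X$ or has $\mu_X=0$. On a factor of the second kind $\theta$ vanishes. Both cohomology objects of such a factor then lie in $\mathcal W_\theta$, by Lemma 3.1(1). Hence
$$[E]=\mu_X(E)[X]+[U]-[V]\quad\text{with }U\in\mathbf u\cap\mathcal W_\theta,\ V\in\mathbf u^\perp\cap\mathcal W_\theta.\tag{3.2}$$
Together with Lemma 3.3 and $\theta(X)\neq 0$, this gives
$$K_0(\mathcal A)=\mathbb Z[X]\oplus K_0(\mathcal W_\theta).$$
So $\mathcal W_\theta$ has rank $N-1\ge1$. By induction, there is a non-zero functional $\eta$ on $K_0(\mathcal W_\theta)$ that is compatible with $\mathbf u\cap\mathcal W_\theta$. Extend it by $\eta(X)=0$. By (3.2), the extension is compatible with $\mathbf u$.

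*Step 3: the intersection of a non-empty chain of good classes is good.* Let $\mathbf u=\bigcap_i\mathbf u_i$. The union $\bigcup_i\mathbf u_i^\perp$ is a torsion-free class, so it equals $\mathbf u^\perp$. For $U\in\mathbf u$ and $V\in\mathbf u^\perp$, the inequalities
$$\theta(U)\ge0\ge\theta(V)$$
define a closed subset of the unit sphere in $\operatorname{Hom}(K_0(\mathcal A),\mathbb R)\cong\mathbb R^N$. Finitely many such objects $V$ lie in a single $\mathbf u_i^\perp$, so these closed sets have the finite intersection property. By compactness they have a common point, which is compatible with $\mathbf u$.

*Step 4: every torsion class is good.* Let $\mathbf t$ be a torsion class. Since $\mathcal A$ is good, Step 3 and Zorn's lemma give a minimal good class $\mathbf u\supseteq\mathbf t$. If $\mathbf u\ne\mathbf t$, then Step 1 and Lemma 2.1(4) give a lower cover of $\mathbf u$ containing $\mathbf t$. It is good by Step 2, contradicting minimality. This proves (1), and (2) follows from Step 1.

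*Step 5: linear independence.* Let $\mathcal B$ be a semibrick, and let $\theta\ne0$ be compatible with $\mathsf T(\mathcal B)$. The members of $\mathcal B$ are labels of this class. Suppose that $\sum_{X\in\mathcal B}c_X[X]=0$, with almost all $c_X$ zero. If $\theta(X)>0$, applying the functional $\mu_X$ gives $c_X=0$. The members with $\theta(X)=0$ form a semibrick in $\mathcal W_\theta$. Their coefficients vanish by induction and Lemma 3.3. ∎

*Proof of Theorem B.* Proposition 3.4 gives (a)⇒(c) and the assertion about semibricks. Lemmas 2.1(4) and 2.2 give (c)⇒(b)⇒(a).

A brick-finite category has no rays. By Lemma 2.2, it and its opposite satisfy (a).

Conversely, suppose that $\mathcal A$ and $\mathcal A^{\mathrm{op}}$ satisfy (a). By (c) for $\mathcal A^{\mathrm{op}}$, the torsion classes of $\mathcal A$ satisfy the descending chain condition. If there were infinitely many, we could choose $\mathbf t$ minimal among those with infinitely many torsion subclasses. But $\mathbf t$ has at most $N$ lower covers, and each of its proper torsion subclasses lies in one of them. This contradicts minimality.

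So $\mathcal A$ has finitely many torsion classes. The map $B\mapsto\mathsf T(B)$ is injective on bricks by Lemma 2.1(2). Hence $\mathcal A$ is brick-finite. ∎

## 4. Arbitrary rank: proof of Theorem A

Now $\mathcal A$ has arbitrary rank. For a set $J$ of simple objects, let $\mathcal A_J$ be the Serre subcategory of objects whose composition factors lie in $J$.

We will show that, in a WD and WCD category, each label of a torsion class is certified by the restriction of that class to some $\mathcal A_J$ with $J$ finite. A compactness argument then finishes the proof.

The class $\mathbf u$ in the next proof plays the role of the torsion class of an indecomposable $\tau$-rigid module in the brick–$\tau$-rigid correspondence of [DIJ].

**Lemma 4.1.** *Let $(\mathbf t,\mathbf f)$ be a torsion pair, and let $X$ be any simple object of $\mathcal H=\mathcal H(\mathbf t)$.*

1. *If $\mathcal A$ is WD, there is a finite set $J$ such that every $T\in\mathbf t$ has a subobject $U\in\mathbf t\cap\mathcal A_J$ with $\mu_X(T/U)=0$.*
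2. *If $\mathcal A$ is WCD, there is a finite set $J$ such that every $F\in\mathbf f$ has a subobject $L$ with $F/L\in\mathbf f\cap\mathcal A_J$ and $\mu_X(L[1])=0$.*

*Proof.* In $\mathcal A^{\mathrm{op}}$, the pair $(\mathbf f,\mathbf t)$ is a torsion pair with heart $(\mathcal H[-1])^{\mathrm{op}}$. So (2) is (1) for $\mathcal A^{\mathrm{op}}$ and the simple object $X[-1]$.

To prove (1), put
$$\mathcal N=\{T\in\mathbf t:\mu_X(T)=0\},\qquad \mathbf u=\mathbf t\cap{}^\perp\mathcal N.$$
Then $\mathbf u$ is a torsion class of $\mathcal A$. By (H1), $\mathcal N$ is closed under extensions and $\mathcal H$-subobjects.

*Claim 1. Every $T\in\mathbf t$ has a subobject $U\in\mathbf u$ with $T/U\in\mathcal N$.*

Choose $U\subseteq T$ minimal subject to $U\in\mathbf t$ and $T/U\in\mathcal N$. Suppose that there is a non-zero morphism from $U$ to an object of $\mathcal N$. Let $U'$ and $I$ be its kernel and image in $\mathcal H$. Then $U'\in\mathbf t$ and $0\ne I\in\mathcal N$. By (H1), the sequence
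$$0\to U'\to U\to I\to0$$
is exact in $\mathcal A$. The object $T/U'$ is an extension of $T/U$ by $I$, so it lies in $\mathcal N$. This contradicts minimality. Hence $U\in\mathbf u$.

*Claim 2. The class $\mathbf u$ has at most one label.*

Suppose that $Y_1$ and $Y_2$ are non-isomorphic labels of $\mathbf u$. They are non-zero objects of $\mathbf t\cap{}^\perp\mathcal N$, so $\mu_X(Y_i)>0$. Choose $\mathcal H$-subobjects $Z_i\subseteq Y_i$ and $\mathcal H$-epimorphisms $p_i\colon Z_i\to X$. Form the pullback in $\mathcal H$,
$$P=\ker_{\mathcal H}\bigl((p_1,-p_2)\colon Z_1\oplus Z_2\to X\bigr).$$
This is a proper $\mathcal H$-subobject of $Y_1\oplus Y_2$. In particular, $P\in\mathbf t$. The two composites $P\to Z_i\to X$ coincide and define an $\mathcal H$-epimorphism $p$.

By Claim 1, there is $U\subseteq P$ with $U\in\mathbf u$ and $P/U\in\mathcal N$. Since $\operatorname{Hom}_{\mathcal H}(P/U,X)=0$, the restriction $p|_U$ is non-zero. So both morphisms $U\to Z_i$ are non-zero. Hence so are both components of the composite
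$$h\colon U\to P\to Y_1\oplus Y_2.$$

The objects $Y_1$ and $Y_2$ are non-isomorphic simple objects of $\mathcal H(\mathbf u)$. Therefore $h$ is an $\mathcal H(\mathbf u)$-epimorphism. By (H2), it is an epimorphism in $\mathcal A$ with kernel in $\mathbf u\subseteq\mathbf t$. By (H2) again, it is an $\mathcal H$-epimorphism. But $h$ factors through the proper $\mathcal H$-subobject $P$. This contradiction proves Claim 2.

Since $\mathcal A$ is WD, $\mathbf u$ is generated by its labels. So $\mathbf u=\mathsf T(Y)$, where $Y$ is zero or a brick. Let $J$ be the set of composition factors of $Y$. Then $\mathbf u\subseteq\mathcal A_J$, and Claim 1 gives the result. ∎

**Proposition 4.2.** *Let $\mathcal A$ be WD and WCD, and let $X$ be a label of a torsion class $\mathbf t$. There is a finite set $J$ of simple objects such that $X$ is a label of every torsion class $\mathbf t'$ satisfying*
$$\mathbf t'\cap\mathcal A_J=\mathbf t\cap\mathcal A_J.$$

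*Proof.* Let $J$ be the union of the two sets from Lemma 4.1 and the set of composition factors of $X$. Let $\mathbf t'$ be as in the statement, and put $\mathbf f=\mathbf t^\perp$ and $\mathbf f'=\mathbf t'^\perp$. Then $X\in\mathbf t'$. An object is torsion-free exactly when it has no non-zero torsion subobject, so we also have
$$\mathbf f'\cap\mathcal A_J=\mathbf f\cap\mathcal A_J.$$

Let $g\colon B\to X$ be a non-zero $\mathcal H(\mathbf t')$-monomorphism. We must show that $g$ is invertible. By (H1) and (H2), we have $B\in\mathbf t'$ and $K=\ker g\in\mathbf f'$. The image of $g$ is a non-zero subobject of $X$ lying in $\mathbf t'\cap\mathcal A_J\subseteq\mathbf t$. So $g$ is an epimorphism in $\mathcal A$.

Let $T$ be the torsion subobject of $B$ with respect to $\mathbf t$. We distinguish two cases.

*Case 1: $g|_T\ne0$.* Choose $U\subseteq T$ as in Lemma 4.1(1). Since $\operatorname{Hom}(T/U,X)=0$, we have $g|_U\ne0$. As $X$ is a label of $\mathbf t$, the morphism $g|_U$ is an epimorphism, and its kernel lies in $\mathbf t\cap\mathcal A_J\subseteq\mathbf t'$. This kernel is also a subobject of $K\in\mathbf f'$, so it is zero. Thus $g$ splits, and $K$ is a direct summand of $B$. Hence $K\in\mathbf t'\cap\mathbf f'=0$, and $g$ is invertible.

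*Case 2: $g|_T=0$.* We show that this is impossible. Put $F=K/T$ and $G=B/T$. We have an exact sequence
$$0\to F\to G\to X\to0$$
with $F,G\in\mathbf f$. Rotating its triangle gives a short exact sequence in $\mathcal H=\mathcal H(\mathbf t)$:
$$0\to X\to F[1]\to G[1]\to0.$$

Choose $L\subseteq F$ as in Lemma 4.1(2). The $\mathcal H$-kernel of $F[1]\to(F/L)[1]$ is $L[1]$, and $\mu_X(L[1])=0$. So the composite
$$\delta\colon X\to F[1]\to(F/L)[1]$$
is non-zero. Since $X$ is simple in $\mathcal H$, the morphism $\delta$ is an $\mathcal H$-monomorphism, and its cone lies in $\mathcal H$.

Now $\delta$ is the connecting morphism of the exact sequence
$$0\to F/L\to G/L\to X\to0.$$
Its cone is therefore $(G/L)[1]$, which shows that $G/L\in\mathbf f$. Both $F/L$ and $X$ lie in $\mathcal A_J$. Hence $G/L\in\mathbf f\cap\mathcal A_J\subseteq\mathbf f'$. But $G/L$ is a non-zero quotient of $B\in\mathbf t'$, a contradiction. ∎

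*Proof of Theorem A.* The implication (1)⇒(2) is clear. The terms of a ray have unbounded length, and each contains every composition factor of the first term. So (2)⇒(3). Conditions (3), (4) and (5) are equivalent by Lemma 2.2 and its dual.

Assume (4), and suppose that (1) fails. Then there are pairwise non-isomorphic bricks $B_1,B_2,\dots$ with a common composition factor $S$.

Apply Lemma 4.1(2) to the torsion pair $(0,\mathcal A)$ and the simple object $S[1]$ of its heart. We obtain a finite set $J_0$ such that every $B_n$ has a subobject $L_n$ without composition factor $S$ and with $B_n/L_n\in\mathcal A_{J_0}$. These quotients are non-zero, so every $B_n$ has a simple quotient in $J_0$. After passing to a subsequence, all $B_n$ have a common simple quotient $S'$.

Choose a non-principal ultrafilter $\mathfrak U$ on the positive integers, and define
$$\mathbf t=\bigl\{M\in\mathcal A:\{n: M\in\mathsf T(B_n)\}\in\mathfrak U\bigr\}.$$
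This class is closed under quotients and extensions, so it is a torsion class. It contains $S'$, so by WD it has a label $X$. Let $J$ be the finite set given by Proposition 4.2.

The category $\mathcal A_J$ has finite rank, and it is WD and WCD by Lemma 2.2. By the proof of Theorem B, it has finitely many torsion classes. Hence $\mathsf T(B_n)\cap\mathcal A_J$ is constant for $n$ in some set $\Omega\in\mathfrak U$. By the definition of $\mathbf t$, this constant value is $\mathbf t\cap\mathcal A_J$.

By Proposition 4.2, $X$ is a label of $\mathsf T(B_n)$ for every $n\in\Omega$. The only label of $\mathsf T(B_n)$ is $B_n$, by Lemma 2.1(2). Thus $B_n\cong X$ for all $n$ in the infinite set $\Omega$. This contradiction proves (4)⇒(1). ∎

## 5. A one-sided example: proof of Theorem C

By a theorem of Thue [T], there is an infinite *square-free* word $w_1w_2w_3\cdots$ in three letters $x,y,z$. This means that no non-empty block of letters is immediately repeated.

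Let $Q$ be the quiver with vertices $0$ and $1$, an arrow $a\colon0\to1$, and loops $x,y,z$ at $1$. We compose paths from right to left. Let $p_0$ be the trivial path at $0$, and put
$$p_1=a,\qquad p_{i+1}=w_ip_i\quad(i\ge1).$$
For a field $k$, let $\Lambda$ be the quotient of $kQ$ by the monomial relations
$$c\,p_i=0\qquad(i\ge1,\ c\in\{x,y,z\}\setminus\{w_i\}).$$

Let $\mathcal A$ be the category of finite-dimensional left $\Lambda$-modules annihilated by all sufficiently long paths. It is closed under extensions in the category of all $\Lambda$-modules, and it has two simple objects $S_0$ and $S_1$.

The projective module $P=\Lambda p_0$ has basis $p_0,p_1,p_2,\dots$. Put
$$P_n=\Lambda p_n=\operatorname{span}\{p_i:i\ge n\},\qquad B_n=P/P_{n+1}\qquad(n\ge0).$$
The module $B_n$ is uniserial, and $B_0=S_0$. A morphism $B_m\to B_n$ sends $p_0$ to a multiple of $p_0$. Hence
$$\operatorname{Hom}(B_m,B_n)=\begin{cases}k\cdot(\text{canonical epimorphism})&\text{if }m\ge n,\\0&\text{if }m<n.\end{cases}\tag{5.1}$$
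In particular, the modules $B_n$ are bricks and form an epi-ray.

**Lemma 5.1.** *For $n\ge1$, we have $\operatorname{Ext}^1(B_{n-1},B_n)=0$.*

*Proof.* Since $B_{n-1}=P/P_n$, it suffices to extend every morphism $g\colon P_n\to B_n$ to $P$. Write $g(p_n)=\sum_{i=1}^nc_ip_i$.

Suppose that $c_j\ne0$ for some $j<n$, and take $j$ minimal. The path $q=w_{n-1}\cdots w_j$ sends $p_j$ to $p_n$. For $i>j$, it sends $p_i$ into $P_{n+1}$. Hence $g(qp_n)=c_jp_n\ne0$ in $B_n$, and so $qp_n\ne0$ in $P$. The relations force
$$w_j=w_n,\quad w_{j+1}=w_{n+1},\quad\dots,\quad w_{n-1}=w_{2n-j-1}.$$
This contradicts square-freeness.

Therefore $g(p_n)=c_np_n$, and $g$ extends to $c_n$ times the projection $P\to B_n$. ∎

**Lemma 5.2.** *Let $n\ge1$. If $0\ne M\in\mathcal A$ and $\operatorname{Hom}(B_{n-1},M)=0$, then $\operatorname{Hom}(M,B_n)\ne0$.*

*Proof.* Let $\mathcal H$ be the heart of the torsion pair $(\mathsf T(B_{n-1}),B_{n-1}^\perp)$. By (5.1) and Lemma 5.1, the objects $B_{n-1}$ and $B_n[1]$ lie in $\mathcal H$ and form a semibrick there. By Ringel's theorem, the objects filtered by them form a wide subcategory $\mathcal C$ of $\mathcal H$.

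The complexes whose cohomology objects with respect to $\mathcal H$ all lie in $\mathcal C$ therefore form a triangulated subcategory $\mathcal D$ of $D^b(\mathcal A)$. It contains $B_{n-1}$ and $B_n$. The exact sequences
$$0\to S_1\to B_i\to B_{i-1}\to0\qquad(1\le i\le n)$$
show first that $S_1\in\mathcal D$, and then that $S_0=B_0\in\mathcal D$. Hence $\mathcal D=D^b(\mathcal A)$ and $\mathcal C=\mathcal H$.

The non-zero object $M[1]$ of $\mathcal H$ thus has $B_{n-1}$ or $B_n[1]$ as an $\mathcal H$-quotient. The first is impossible, since $\operatorname{Hom}(M[1],B_{n-1})=0$. ∎

**Proposition 5.3.** *The bricks of $\mathcal A$ are exactly $S_1$ and the modules $B_n$ with $n\ge0$.*

*Proof.* Let $M$ be a brick. If $M$ vanishes at vertex $0$, then $S_1$ is both a quotient and a submodule of $M$, so $M\cong S_1$.

Otherwise there is a non-zero morphism $P\to M$. By nilpotency, it factors through some $B_n$. Choose $n$ minimal such that there is a non-zero morphism $f\colon B_n\to M$. The non-zero proper quotients of $B_n$ are the $B_m$ with $m<n$, so $f$ is injective.

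There is also a non-zero morphism $g\colon M\to B_n$. For $n\ge1$ this is Lemma 5.2, and for $n=0$ it holds because $0$ is a source of $Q$. The endomorphism $fg$ of $M$ is non-zero, hence invertible. Thus $f$ is also surjective, and $M\cong B_n$. ∎

*Proof of Theorem C.* The modules $B_n$ form an epi-ray. So $\mathcal A$ is brick-infinite, and it is not WD by Lemma 2.2.

By Proposition 5.3 and (5.1), every non-invertible monomorphism between bricks has the form $S_1\to B_n$. No two of these can be composed, so $\mathcal A$ has no mono-ray. By the dual of Lemma 2.2, $\mathcal A$ is WCD. Passing to $\mathcal A^{\mathrm{op}}$ exchanges the two properties. ∎
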